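\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}_+}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\DWM}{\Delta\text{-}WM}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Positive entropy and $\Delta$-weakly mixing sets]
{A short proof that positive topological entropy yields $\Delta$-weakly mixing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
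Huang, Li, Ye and Zhou proved that, in a dynamical system with positive topological entropy,
the $\Delta$-weakly mixing sets are generic in the closure of the collection of entropy sets.
A short proof of this theorem is given, which works directly with open covers.
It needs no invariant measures, no independence sets of positive density
and no construction of a Cantor set.
Its only non-elementary ingredient is Szemer\'edi's theorem,
which the original proof also uses and which is shown to be a special case of the result.
\end{abstract}
\keywords{$\Delta$-weakly mixing sets, topological entropy, entropy sets, shattered sets}
\subjclass[2020]{37B05, 37B40, 05D05}
\maketitle

\section{Introduction}

The purpose of this paper is to give a short and self-contained proof of the theorem of
Huang, Li, Ye and Zhou~\cite{HLYZ17} on $\Delta$-weakly mixing sets in systems with positive entropy.
We first recall the notions that enter its statement.

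Throughout, $(X,T)$ is a dynamical system: $(X,\rho)$ is a compact metric space and
$T\colon X\to X$ is continuous, but not necessarily injective or surjective.
Following \cite[Section~3.3]{HLYZ17}, a closed set $E\subset X$ with at least two points is
{\it $\Delta$-weakly mixing} if, whenever $m,d\geq 2$ and
$U_{i,j}$ ($1\leq i\leq m$, $0\leq j<d$) are open sets each of which meets $E$,
there is $n\geq 1$ such that
\begin{equation}\label{eq:def}
E\cap\bigcap_{j=0}^{d-1}T^{-jn}U_{i,j}\neq\emptyset\qquad\text{for } i=1,\dotsc,m.
\end{equation}
In the language of \cite{HLYZ17}, this says that every Cartesian power of $E$ is $\Delta$-transitive.
Asking for \eqref{eq:def} only when $d=2$ gives the weakly mixing sets of Blanchard and Huang~\cite{BH08}.

Entropy sets, whose definition is recalled in Section~\ref{sec:prelim},
were introduced in \cite{DYZ06} and \cite{BH08} as an extension of Blanchard's entropy pairs~\cite{B93}.
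Write $H(X,T)$ for the closure, in the Hausdorff metric, of the collection of entropy sets,
and $\DWM(X,T)$ for the collection of $\Delta$-weakly mixing sets.
In \cite{BH08}, Blanchard and Huang showed that when the entropy is positive,
a generic member of $H(X,T)$ is weakly mixing.
The result we prove is the following strengthening, which is \cite[Theorem~B]{HLYZ17}.

\begin{thmx}[Huang--Li--Ye--Zhou]\label{thm:main}
Let $(X,T)$ be a dynamical system with positive topological entropy.
Then $H(X,T)$ is non-empty, and $H(X,T)\cap\DWM(X,T)$ is a dense $G_\delta$ subset of it.
\end{thmx}

Besides Szemer\'edi's theorem, the proof in \cite{HLYZ17} quotes three results on
independence sets of positive density. These are the characterization of entropy tuples due to
Huang and Ye \cite[Theorem~7.3]{HY06} (see also \cite[Theorem~3.16]{KL07}),
and two lemmas of Kerr and Li \cite[Lemmas~3.8 and~3.17]{KL07}.
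They drive an inductive construction of a $\Delta$-weakly mixing Cantor set,
and the $G_\delta$ property is established separately.
Later, Liu~\cite{L19} obtained $\Delta$-weakly mixing sets for actions of finitely generated
torsion-free nilpotent groups, and Li and Liu~\cite{LL20} obtained them along more general sequences of times.
These two papers prove existence by ergodic theory, using the Pinsker factor and multiple recurrence.

The proof below uses none of the three results on independence sets, and no measures.
From \cite{HLYZ17} we keep the idea of replacing a tuple of sets by the tuple of all its patterns
along an arithmetic progression.
Our main step (Proposition~\ref{prop:key}) shows directly that, for a suitable progression,
this replacement keeps the entropy of the associated open cover positive.
For covers, passing to smaller sets is only a matter of subadditivity, as in \cite{B93}.
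The main step then has to be applied just once, to produce a {\it finite} entropy set,
and a single category argument gives both the density and the $G_\delta$ property.

The main step rests on a counting lemma (Lemma~\ref{lem:count}), which takes the place of the
combinatorial lemma \cite[Lemma~3.3]{KL07} underlying the theory of Kerr and Li.
The idea of its proof comes from learning theory.
Counting shattered sets goes back to Pajor~\cite{P85}.
Alon, Hanneke, Holzman and Moran \cite[Theorem~12]{AHHM21} used this count to cover classes of
partially defined binary functions, and the argument for larger alphabets,
including the inequality \eqref{eq:split} below, appears in work of
Hanneke, Mansouri, Pour, Shaeiri and Wang \cite[Lemma~98]{HMPSW26}.
We add an exponent that turns their argument into a single induction, and give the proof in full.

Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:covers} contains the main step,
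and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
There we also show that Szemer\'edi's theorem follows from Theorem~\ref{thm:main} in a few lines,
so that every proof must either quote it or reprove it (see Remark~\ref{rem:sz}).

\section{Preliminaries}\label{sec:prelim}
This section lists everything that is used without proof.

\subsection{Progression-free subsets of non-negative integers}
Let $\N=\{1,2,\dotsc\}$ and $\Z=\N\cup\{0\}$. For $L\in\Z$ put $I_L=\{0,1,\dotsc,L-1\}$, so that $I_0=\emptyset$.
A {\it $d$-progression} is a set $\{a,a+n,\dotsc,a+(d-1)n\}$ with $a\in\Z$ and $n\in\N$.

\begin{thm}[Szemer\'edi \cite{S75}]\label{thm:sz}
Let $d\geq 2$ and $\delta>0$. If $L$ is large enough,
then every subset of $I_L$ with more than $\delta L$ elements contains a $d$-progression.
\end{thm}

Let $f_d(L)$ be the number of subsets of $I_L$ that contain no $d$-progression.
For $0<\delta<1$ and large $L$, Theorem~\ref{thm:sz} gives
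$f_d(L)\,\delta^{\delta L}\leq\sum_{S\subset I_L}\delta^{|S|}=(1+\delta)^L$.
Since $(1+\delta)\delta^{-\delta}\to1$ as $\delta\to0$, we get
\begin{equation}\label{eq:sz}
\lim_{L\to\infty}\frac1L\log f_d(L)=0 .
\end{equation}

\subsection{Hyperspaces}
The non-empty closed subsets of $X$ form a compact metric space $2^X$ under the Hausdorff metric $\rho_H$.
The sets that meet a given open subset of $X$ form an open subset of $2^X$,
and so do the sets with at least two points.

\subsection{Topological entropy and entropy sets}
By a {\it cover} we always mean a finite open cover of $X$.
For a cover $\U$, let $N(\U)$ be the least size of a subcover, and put
$\U^{(L)}=\bigvee_{t\in I_L}T^{-t}\U$. An empty join is understood to be $\{X\}$.
The entropy of $\U$ is $h(\U)=\lim_{L\to\infty}\frac1L\log N(\U^{(L)})$,
and the topological entropy of $(X,T)$ is $\sup_\U h(\U)$.
It is immediate from the definition that $h(T^{-a}\U)\leq h(\U)$ for $a\in\Z$, and that
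\begin{equation}\label{eq:sub}
h(\U)\leq h(\V_1)+\dotsb+h(\V_r)\quad\text{whenever }\V_1\vee\dotsb\vee\V_r\text{ refines }\U .
\end{equation}

A cover is {\it admissible} for a set $K$ if none of its members has closure containing $K$.
An {\it entropy set} is a closed set with at least two points
for which every admissible cover has positive entropy.

A {\it disjoint tuple} is a tuple $\bm A=(A_1,\dotsc,A_k)$, with $k\geq2$,
of pairwise disjoint closed subsets of $X$. We associate with it the cover and the number
\[
\U_{\bm A}=\{X\setminus A_1,\dotsc,X\setminus A_k\},\qquad h(\bm A)=h(\U_{\bm A}).
\]
Empty entries are allowed. If $h(\bm A)>0$, however, then $X\notin\U_{\bm A}$, so every $A_i$ is non-empty.

\section{Open covers and arithmetic progressions}\label{sec:covers}
In this section we fix a disjoint tuple $\bm A=(A_1,\dotsc,A_k)$ and write
$\U=\U_{\bm A}$ and $\theta=1-\frac1k$.
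For a finite set $S\subset\Z$ and a pattern $\sigma\in\{1,\dotsc,k\}^S$, let
\[
A_\sigma=\bigcap_{t\in S}T^{-t}A_{\sigma(t)},
\]
with $A_\sigma=X$ if $S=\emptyset$.
When $S\neq\emptyset$, the $k^{|S|}$ sets $A_\sigma$ again form a disjoint tuple, which we denote by $\bm A[S]$.

We say that a set $Y\subset X$ {\it shatters} $S$ if $Y$ meets $A_\sigma$ for every $\sigma\in\{1,\dotsc,k\}^S$.
Let $s_L(Y)$ be the number of subsets of $I_L$ shattered by $Y$,
and let $N_L(Y)$ be the least number of members of $\U^{(L)}$ whose union contains $Y$.
The next lemma says that a set which shatters few sets is cheap to cover.

\begin{lem}\label{lem:count}
For all $p\in\N$, $L\in\Z$ and $Y\subset X$,
\[
N_L(Y)\leq(1+\theta^p)^L\,s_L(Y)^p .
\]
\end{lem}
\begin{proof}
We use induction on $L$. For $L=0$, both sides are $1$ if $Y\neq\emptyset$ and $0$ otherwise.
Suppose that the inequality holds for $L$ and all subsets of $X$.
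Given $Y$, put $Y_i=Y\cap T^{-L}A_i$. We claim that
\begin{equation}\label{eq:split}
s_L(Y_1)+\dotsb+s_L(Y_k)\leq(k-1)\,s_{L+1}(Y).
\end{equation}
Indeed, let $S\subset I_L$. If some but not all of the $Y_i$ shatter $S$,
then $S$ is counted at most $k-1$ times on the left, and $Y$ shatters $S$.
If all of them do, then $S$ is counted $k\leq2(k-1)$ times on the left,
and $Y$ shatters both $S$ and $S\cup\{L\}$. Summing over $S$ gives \eqref{eq:split}.

Hence $s_L(Y_i)\leq\theta\,s_{L+1}(Y)$ for some $i$.
Each of $Y\setminus Y_i$ and $Y_i$ lies in a single member of $T^{-L}\U$:
the first in $T^{-L}(X\setminus A_i)$, the second in $T^{-L}(X\setminus A_j)$ for any $j\neq i$.
Since $s_L(Y)\leq s_{L+1}(Y)$, it follows that
\begin{align*}
N_{L+1}(Y)\leq N_L(Y)+N_L(Y_i)
&\leq(1+\theta^p)^L\bigl(s_L(Y)^p+s_L(Y_i)^p\bigr)\\
&\leq(1+\theta^p)^{L+1}s_{L+1}(Y)^p.\qedhere
\end{align*}
\end{proof}

We can now carry out the main step.

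\begin{prop}\label{prop:key}
If $h(\bm A)>0$, then for every $d\geq2$ there is $n\in\N$ such that
$h(\bm A[P])>0$ for $P=\{0,n,\dotsc,(d-1)n\}$.
\end{prop}
\begin{proof}
Let $0<\varepsilon<h(\bm A)$. Choose $p$ with $1+\theta^p<e^{\varepsilon}$,
and then, by \eqref{eq:sz}, choose $L\geq d$ with
\[
(1+\theta^p)^Lf_d(L)^p\leq e^{\varepsilon L}.
\]
Let $\V=\bigvee_Q\U_{\bm A[Q]}$, where $Q$ runs over the $d$-progressions in $I_L$, and let $V\in\V$.
For each such $Q$, the set $V$ misses an entry of $\bm A[Q]$, so it shatters no set containing $Q$.
Thus $s_L(V)\leq f_d(L)$, and Lemma~\ref{lem:count} gives $N_L(V)\leq e^{\varepsilon L}$.

For $r\in\N$, every member of $\V^{(rL)}$ lies in a set $\bigcap_{j=0}^{r-1}T^{-jL}V_j$ with $V_j\in\V$.
It is therefore covered by at most $e^{\varepsilon rL}$ members of
$\bigvee_{j=0}^{r-1}T^{-jL}\U^{(L)}=\U^{(rL)}$.
So $N(\U^{(rL)})\leq e^{\varepsilon rL}N(\V^{(rL)})$.
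Letting $r\to\infty$ and using \eqref{eq:sub}, we obtain
\[
h(\bm A)\leq\varepsilon+h(\V)\leq\varepsilon+\sum_Qh(\bm A[Q]).
\]
Hence $h(\bm A[Q])>0$ for some $Q=a+P$, where $a\in\Z$ and $P=\{0,n,\dotsc,(d-1)n\}$.
As $\U_{\bm A[Q]}=T^{-a}\U_{\bm A[P]}$, we have $h(\bm A[P])\geq h(\bm A[Q])>0$.
\end{proof}

\section{\texorpdfstring{$\Delta$}{Delta}-weakly mixing sets in systems with positive entropy}\label{sec:proof}
To deduce Theorem~\ref{thm:main} we must pass from tuples to entropy sets.
This is done by the argument that Blanchard~\cite{B93} used for entropy pairs, which we include.

\begin{lem}\label{lem:shrink}
Let $(X,T)$ be a dynamical system.
\begin{enumerate}
\item If $(X,T)$ has positive topological entropy, then $h(\bm A)>0$ for some disjoint tuple $\bm A$.
\item If $\bm A=(A_1,\dotsc,A_k)$ is a disjoint tuple with $h(\bm A)>0$,
then there are points $y_i\in A_i$ such that $\{y_1,\dotsc,y_k\}$ is an entropy set.
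\end{enumerate}
\end{lem}
\begin{proof}
(1) Take a cover $\W$ with $h(\W)>0$ and a Lebesgue number $\delta$ for it.
Write $X$ as a finite union of non-empty closed sets $F_i$ of diameter less than $\delta/2$.
Let $\V$ be the join of the covers $\U_{(F_i,F_j)}$ over all pairs with $F_i\cap F_j=\emptyset$.
If $V\in\V$, then any two of the $F_i$ that meet $V$ meet each other, so $\diam(V)<\delta$.
Thus $\V$ refines $\W$, and by \eqref{eq:sub} one of the pairs has positive entropy.

(2) Write $A_1=B_1\cup\dotsb\cup B_r$, where the $B_j$ are closed and of diameter as small as we wish.
The join of the covers $\U_{(B_j,A_2,\dotsc,A_k)}$ refines $\U_{\bm A}$,
because each of its members either lies in some $X\setminus A_i$ with $i\geq2$ or equals
$\bigcap_j(X\setminus B_j)=X\setminus A_1$.
By \eqref{eq:sub}, we can replace $A_1$ by some $B_j$ and keep the entropy positive.
Doing this repeatedly in every coordinate, we get disjoint tuples
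$\bm A_q=(A_{1,q},\dotsc,A_{k,q})$, $q\in\N$, with
\[
h(\bm A_q)>0,\qquad A_i\supset A_{i,1}\supset A_{i,2}\supset\dotsb,\qquad\diam(A_{i,q})<1/q .
\]
Let $y_i$ be the point of $\bigcap_qA_{i,q}$, and let $\W$ be a cover admissible for $\{y_1,\dotsc,y_k\}$.
The closure of each $W\in\W$ misses some $y_i$, and hence misses $A_{i,q}$ for all large $q$.
So $\W$ refines $\U_{\bm A_q}$ for large $q$, and $h(\W)\geq h(\bm A_q)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The compact metric space $H=H(X,T)$ is non-empty by Lemma~\ref{lem:shrink}.
Its members with at least two points form an open subset $D$,
which is dense because it contains all entropy sets.

Fix a countable base of $X$, and consider the countably many arrays
$\bm U=(U_{i,j})_{1\leq i\leq m,\,0\leq j<d}$ of basic open sets, with $m,d\geq2$.
For each of them, the sets
\begin{align*}
O(\bm U)&=\{E\in H\colon E\text{ meets every }U_{i,j}\},\\
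G(\bm U)&=\{E\in H\colon\text{\eqref{eq:def} holds for some }n\in\N\}
\end{align*}
are open in $H$, so $R(\bm U)=G(\bm U)\cup(H\setminus O(\bm U))$ is a $G_\delta$ set.
An open set that meets $E$ contains a basic open set that meets $E$. Therefore
\[
H\cap\DWM(X,T)=D\cap\bigcap_{\bm U}R(\bm U),
\]
which is a $G_\delta$ set. By the Baire category theorem, it remains to show that each $R(\bm U)$ is dense in $H$.
The entropy sets are dense in $H$, and those outside $O(\bm U)$ already belong to $R(\bm U)$.
So it suffices, given an entropy set $E\in O(\bm U)$ and $\varepsilon>0$,
to find $K\in G(\bm U)$ with $\rho_H(K,E)\leq2\varepsilon$.

Choose distinct points $x_1,\dotsc,x_k\in E$, with $k\geq2$, such that
$\rho_H(\{x_1,\dotsc,x_k\},E)\leq\varepsilon$ and each $U_{i,j}$ contains one of them, say $x_{c(i,j)}$.
Let $A_1,\dotsc,A_k$ be closed balls about these points, of positive radius at most $\varepsilon$,
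so small that they are pairwise disjoint and $A_{c(i,j)}\subset U_{i,j}$ for all $i,j$.
Put $\bm A=(A_1,\dotsc,A_k)$. As $x_l$ is not in the closure of $X\setminus A_l$,
the cover $\U_{\bm A}$ is admissible for $E$, and so $h(\bm A)>0$.

Proposition~\ref{prop:key} gives $P=\{0,n,\dotsc,(d-1)n\}$ with $h(\bm A[P])>0$.
Lemma~\ref{lem:shrink}(2), applied to $\bm A[P]$, gives an entropy set
\[
K=\bigl\{y_\sigma\colon\sigma\in\{1,\dotsc,k\}^P\bigr\},\qquad y_\sigma\in A_\sigma .
\]
Since $y_\sigma\in A_{\sigma(0)}$ and $\sigma(0)$ takes all values in $\{1,\dotsc,k\}$,
we have $\rho_H(K,\{x_1,\dotsc,x_k\})\leq\varepsilon$, and hence $\rho_H(K,E)\leq2\varepsilon$.
Finally, for each $i\in\{1,\dotsc,m\}$, the pattern given by $\sigma(jn)=c(i,j)$ satisfies
\[
y_\sigma\in K\cap\bigcap_{j=0}^{d-1}T^{-jn}A_{c(i,j)}\subset K\cap\bigcap_{j=0}^{d-1}T^{-jn}U_{i,j}.
\]
Thus $K\in G(\bm U)$, as required.
\end{proof}

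\begin{rem}\label{rem:sz}
Theorem~\ref{thm:main} implies Theorem~\ref{thm:sz}.
To see this, fix $d\geq2$, let $X\subset\{0,1\}^{\Z}$ consist of the indicator functions of the sets
containing no $d$-progression, and let $T$ be the shift.
This subshift has $f_d(L)$ words of length $L$, so its entropy is $\lim_L\frac1L\log f_d(L)$.
It has no $\Delta$-weakly mixing set. Indeed, a set with at least two points meets
$U=\{x\in X\colon x_a=1\}$ for some $a\in\Z$,
whereas $\bigcap_{j=0}^{d-1}T^{-jn}U=\emptyset$ for all $n\in\N$.
By Theorem~\ref{thm:main} the entropy is zero, which is \eqref{eq:sz}.
If $S\subset I_L$ contains no $d$-progression, then neither do its subsets,
so $|S|\leq\log_2f_d(L)=o(L)$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AHHM21} N. Alon, S. Hanneke, R. Holzman and S. Moran,
{\it A theory of PAC learnability of partial concept classes},
62nd IEEE Symposium on Foundations of Computer Science (FOCS 2021), 658--671; arXiv:2107.08444.

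\bibitem{B93} F. Blanchard, {\it A disjointness theorem involving topological entropy},
Bull. Soc. Math. France \textbf{121} (1993), 465--478.

\bibitem{BH08} F. Blanchard and W. Huang, {\it Entropy sets, weakly mixing sets and entropy capacity},
Discrete Contin. Dyn. Syst. \textbf{20} (2008), 275--311.

\bibitem{DYZ06} D. Dou, X. Ye and G. Zhang, {\it Entropy sequences and maximal entropy sets},
Nonlinearity \textbf{19} (2006), 53--74.

\bibitem{HMPSW26} S. Hanneke, F. Mansouri, A. F. Pour, A. Shaeiri and K. Wang,
{\it PAC learning with multiple correct answers}, preprint, 2026, arXiv:2611.05133.

\bibitem{HLYZ17} W. Huang, J. Li, X. Ye and X. Zhou,
{\it Positive topological entropy and $\Delta$-weakly mixing sets},
Adv. Math. \textbf{306} (2017), 653--683; arXiv:1504.07520. Numbering follows the arXiv version.

\bibitem{HY06} W. Huang and X. Ye, {\it A local variational relation and applications},
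Israel J. Math. \textbf{151} (2006), 237--279.

\bibitem{KL07} D. Kerr and H. Li, {\it Independence in topological and $C^*$-dynamics},
Math. Ann. \textbf{338} (2007), 869--926.

\bibitem{LL20} J. Li and K. Liu,
{\it $\Delta$-weakly mixing subsets along a collection of sequences of integers}, arXiv:2009.07677.

\bibitem{L19} K. Liu,
{\it $\Delta$-weakly mixing subset in positive entropy actions of a nilpotent group}, arXiv:1905.08934.

\bibitem{P85} A. Pajor, {\it Sous-espaces $\ell_1^n$ des espaces de Banach},
Travaux en Cours, 16, Hermann, Paris, 1985.

\bibitem{S75} E. Szemer\'edi, {\it On sets of integers containing no $k$ elements in arithmetic progression},
Acta Arith. \textbf{27} (1975), 199--245.

\end{thebibliography}

\end{document}
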